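\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\Td{\mathrm{Td}}
\def\link{\mathrm{link}}
\def\sK{\mathcal K}
\def\sI{\mathcal I}
\def\sJ{\mathcal J}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}

\title[The toric Hirzebruch problem]{Characteristic numbers of projective toric manifolds\\ and the toric Hirzebruch problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

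\begin{abstract}
We determine, up to constants, which unitary bordism classes contain a nonsingular projective toric variety. In each complex dimension $n\geq3$, a class of Todd genus one contains such a variety as soon as its $\chi_y$-genus satisfies the inequalities of the $g$-theorem with a fixed margin. There is no condition on the remaining Chern numbers, and all their values occur over a single simple polytope. As applications, we find all linear inequalities between Chern numbers of toric manifolds, all diffeomorphism invariants among them, all oriented bordism classes of toric manifolds, and all unoriented bordism classes of their real loci.
\end{abstract}

\maketitle

\section{Introduction}

In 1958, Hirzebruch asked which unitary bordism classes contain a connected nonsingular algebraic variety. This question has been one of the motivations for toric topology~\cite{TT}. Buchstaber, Panov and Ray~\cite{BR,BPR} showed that each class of real dimension greater than two contains a quasitoric manifold. Their representatives are connected sums, and in general they are not algebraic. Toric manifolds, that is, nonsingular complete toric varieties, are connected and algebraic, but admit no connected sum. This leads to the \emph{toric Hirzebruch problem}~\cite[Question 1.2]{W1}: which classes in $\Omega^U_{2n}$ contain a projective toric manifold?

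The basic obstruction comes from the $\chi_y$-genus, which for a toric manifold encodes the $h$-vector of the fan and is therefore subject to the $g$-theorem. Wilfong~\cite{W1} solved the problem for $n\leq3$. For $n=4$, he found that at certain $g$-vectors there are no further obstructions. In higher dimensions, the main result so far concerns one Chern number: by Wilfong~\cite{W2} and Solomadin and Ustinovskiy~\cite{SU}, polynomial generators of $\Omega^U_*$ can be chosen among projective toric manifolds. Recently, Gruji\'c and Limonchenko~\cite{GL} computed all Chern numbers for the canonical toric manifolds of Bier spheres~\cite{LTZ}. In that family the bordism class is determined by the $h$-vector, so the family spans a subgroup of rank only $\lfloor n/2\rfloor+1$.

In this paper, we solve the toric Hirzebruch problem up to constants in all dimensions. Put $d=\lfloor n/2\rfloor$. The $\chi_y$-genus assigns to every class $x\in\Omega^U_{2n}$ an integer vector $(g_0,\ldots,g_d)$ with $g_0=\Td(x)$, which is the usual $g$-vector in the toric case. If $x$ contains a toric manifold, then the $g_k$ are nonnegative and
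\[
\Td(x)=1,\qquad g_1\geq g_2^{1/2}\geq g_3^{1/3}\geq\cdots\geq g_d^{1/d}\geq0.
\]
Our main result, Theorem~\ref{main}, is the following converse. For each $n\geq3$ there is a constant $C_n$ such that $x$ contains a projective toric manifold whenever the $g_k$ are nonnegative and
\[
\Td(x)=1,\qquad g_1\geq 4\,g_2^{1/2}\geq 4^2g_3^{1/3}\geq\cdots\geq 4^{d-1}g_d^{1/d}\geq C_n.
\]
The rank of $\Omega^U_{2n}$ is the number of partitions of $n$, whereas these conditions involve only $d+1$ linear combinations of Chern numbers. Some margin is needed both in the ratios and in the last inequality. We do not find the optimal constants, and the classes between the two regions are left undecided.

The key step is Theorem~\ref{universal}: there is a simple $n$-polytope such that \emph{every} class with the appropriate $\chi_y$-genus contains a projective toric manifold over it. This is the opposite extreme to the situation in~\cite{GL}. Our substitute for the connected sum is a family of toric manifolds with constant bordism class and with many disjoint invariant curves whose normal bundles vary independently. Modifying the manifold along these curves changes the class by a linear function of the normal degrees, and we show that this function can be made surjective onto the kernel of $\chi_y$. Further modifications at fixed points then produce the required $g$-vector.

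We use two ideas from earlier work. Generators of $\Omega^U_*$ are detected through the Milnor numbers of blow-ups, as in~\cite{W2,SU}. The kernel of $\chi_y$ is described by fibre bundles, as was done rationally by H\"ohn~\cite{H} and integrally by Schreieder~\cite{Sch}; we need, and prove, a version with toric bundles over $\C P^1$ that are modified near a single section.

The applications give complete answers for $n\geq3$. All linear inequalities between Chern numbers of projective toric manifolds follow from $g_k\geq0$, and all combinatorial invariants among Chern numbers come from $\chi_y$ (Corollary~\ref{linear}). The latter extends a result for genera in~\cite{SU}. Theorem~\ref{diffeo} is the toric counterpart of Kotschick's theorem~\cite{Ko} on topologically invariant Chern numbers. Finally, an oriented bordism class contains a projective toric manifold if and only if it contains a stably complex manifold, and every unoriented class contains the real locus of a projective toric manifold (Theorem~\ref{oriented}).

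\section{Basic definitions and constructions}

Here we fix the notation and introduce two operations on fans. Standard facts on toric manifolds can be found in~\cite{CLS,TT}.

A complete regular fan $\Sigma$ in $\R^n$ defines a toric manifold $X_\Sigma$ of complex dimension $n$. Its underlying simplicial complex $\sK_\Sigma$ is an $(n-1)$-sphere. A fan with convex support is called \emph{projective} if it is the normal fan of a polyhedron. Equivalently, it has a \emph{strictly convex} function, that is, a convex function whose domains of linearity are the maximal cones. For a cone $\kappa$ of dimension at least $2$ in a regular fan $\Sigma$, we denote by $\Sigma^\kappa$ the stellar subdivision at the sum of the generators of $\kappa$. It is regular, it is projective if $\Sigma$ is, and it corresponds to the blow-up along the invariant submanifold defined by $\kappa$. We write $\Pi^r$ for the fan of $\C P^r$, with ray generators $e_1,\ldots,e_r,-e_1-\cdots-e_r$, and $O^r$ for the cone $\langle e_1,\ldots,e_r\rangle$.

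Let $u_1,\ldots,u_m$ be the primitive ray generators of $\Sigma$. The ring $H^*(X_\Sigma;\Z)$ is generated by the classes $D_1,\ldots,D_m$ of the invariant divisors. They satisfy the Stanley--Reisner relations of $\sK_\Sigma$ and the linear relations $\sum_i\langle w,u_i\rangle D_i=0$, $w\in(\Z^n)^*$. The product of the $D_i$ over a facet evaluates to $1$ on $[X_\Sigma]$. The total Chern class is $\prod_i(1+D_i)$, and the Milnor number is $s_n[X_\Sigma]=\sum_iD_i^n[X_\Sigma]$.

By the theorem of Milnor and Novikov~\cite{St}, a class in $\Omega^U_*$ is determined by its Chern numbers, and
\[
s_n(\Omega^U_{2n})=m_n\Z,\qquad m_n:=\gcd\Big\{\binom{n+1}{j}\ \Big|\ 1\leq j\leq n\Big\}.
\]
Moreover, $\Omega^U_*=\Z[a_1,a_2,\ldots]$ for any classes $a_n\in\Omega^U_{2n}$ with $s_n(a_n)=\pm m_n$.

\begin{definition}
For $x\in\Omega^U_{2n}$, let $h(x)=\sum_kh_kt^k$ be the $\chi_y$-genus of $x$ at $y=-t$. It has integer coefficients and $h_k=h_{n-k}$. Put $d=\lfloor n/2\rfloor$. The \emph{$g$-vector} of $x$ is defined by
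\[
g_0+g_1t+\cdots+g_dt^d\equiv(1-t)h(x)\pmod{t^{d+1}}.
\]
In particular, $g_0=\Td(x)$. We denote by $\sI_n\subset\Omega^U_{2n}$ the kernel of $h$, and by $\sI=\bigoplus_n\sI_n$ the corresponding ideal.
\end{definition}

The class $[\C P^1]^{n-2i}([\C P^1]^2-[\C P^2])^i$ has $h=(1+t)^{n-2i}t^i$. For $0\leq i\leq d$, these polynomials form a basis of the group of integer polynomials with $h_k=h_{n-k}$. Hence
\begin{equation}\label{split}
\Omega^U_*=\Z\big[[\C P^1],[\C P^2]\big]\oplus\sI,
\end{equation}
and the $g$-vector is an epimorphism $\Omega^U_{2n}\to\Z^{d+1}$ with kernel $\sI_n$.

For a simplicial $(n-1)$-sphere $\sK$, set $h(\sK)=\sum_{\sigma\in\sK}t^{|\sigma|}(1-t)^{n-|\sigma|}$ and define its $g$-vector in the same way. Then $h([X_\Sigma])=h(\sK_\Sigma)$, and the coefficients are the even Betti numbers of $X_\Sigma$. Directly from the definition, the stellar subdivision of a face $\sigma$ changes $h(\sK)$ by adding
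\begin{equation}\label{stellar}
(t+t^2+\cdots+t^{|\sigma|-1})\,h(\link_\sK\sigma).
\end{equation}

\begin{construction}\label{twisted}
Let $\Gamma$ and $\Phi$ be complete regular fans in $\R^p$ and $\R^r$. Let $u_1,\ldots,u_s$ be the ray generators of $\Gamma$, and let $b=(b_1,\ldots,b_s)\in(\Z^r)^s$. A maximal cone of the \emph{twisted product} $\Gamma\ltimes_b\Phi$ in $\R^p\oplus\R^r$ is generated by a maximal cone of $\{0\}\times\Phi$ and the vectors $(u_j,b_j)$, where $u_j$ runs over the generators of a maximal cone of $\Gamma$. This is a complete regular fan with underlying complex $\sK_\Gamma*\sK_\Phi$, and its toric manifold is an $X_\Phi$-bundle over $X_\Gamma$.

If $\Gamma$ and $\Phi$ have strictly convex functions $\varphi_\Gamma$ and $\varphi_\Phi$, then $\Gamma\ltimes_b\Phi$ is projective. Indeed, let $\beta$ be the map that is linear on the cones of $\Gamma$ and sends $u_j$ to $b_j$. Then $(\xi,\eta)\mapsto M\varphi_\Gamma(\xi)+\varphi_\Phi(\eta-\beta(\xi))$ is strictly convex for large $M$.
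\end{construction}

\begin{example}
For a complete regular fan $\Sigma$ in $\R^r$ and $v\in\Z^r$, let $\Sigma_v$ be the twisted product of $\Pi^1$ and $\Sigma$ with the additional ray generators $(1,0)$ and $(-1,v)$. The complex $\sK_{\Sigma_v}$ does not depend on $v$, so
\[
\tau(\Sigma,v):=[X_{\Sigma_v}]-[X_{\Sigma_0}]\in\sI_{r+1}.
\]
\end{example}

\begin{definition}
A \emph{patch} of rank $r\geq2$ is a projective regular fan with support $O^r$ that contains all proper faces of $O^r$.
\end{definition}

\begin{construction}\label{insertion}
Let $Y$ be a patch of rank $r$, and let $\kappa$ be an $r$-dimensional cone of a complete regular fan $\Sigma$. Order the generators of $\kappa$, thereby identifying $\kappa$ with $O^r$. Every maximal cone containing $\kappa$ has the form $\kappa+\kappa'$, where $\kappa'$ is spanned by its remaining generators. We \emph{insert} $Y$ in $\kappa$ by replacing each such cone with the cones $\sigma+\kappa'$, where $\sigma$ is a maximal cone of $Y$. As the boundary of $\kappa$ is not subdivided, the result is a complete regular fan. Its underlying complex depends only on $Y$, on $\sK_\Sigma$ and on the ordered face $\kappa$.

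Insertion preserves projectivity. To see this, take a strictly convex function on $Y$ that vanishes at $e_1,\ldots,e_r$, and hence on $\partial O^r$. Extend it to each $\kappa+\kappa'$ by projecting along $\kappa'$, and by zero to the other cones. Adding a small positive multiple of this function to a strictly convex function on $\Sigma$ gives a strictly convex function on the new fan.
\end{construction}

Let $\widehat Y$ be the result of inserting a patch $Y$ of rank $r$ in the cone $O^r$ of $\Pi^r$. We put
\[
\tau(Y,v):=\tau(\widehat Y,v)-\tau(\Pi^r,v)\in\sI_{r+1}.
\]

\section{Characteristic numbers}

Throughout this section $n\geq3$ and $d=\lfloor n/2\rfloor$. We first realize all classes with one fixed $\chi_y$-genus, then vary the genus, and finally turn to applications.

\subsection{Chern numbers}

We begin with two general properties of Chern numbers. The first one is well known, cf.~\cite{W1}.

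\begin{lemma}\label{local}
Let $\Sigma$ and $\Sigma'$ be complete regular fans in $\R^n$, and suppose that $\Sigma'$ is obtained from $\Sigma$ by replacing a set $A$ of maximal cones with a set $A'$. Then $[X_{\Sigma'}]-[X_\Sigma]$ depends only on the $GL_n(\Z)$-orbit of the pair $(A,A')$.
\end{lemma}
\begin{proof}
By Bott's residue formula~\cite{Bott}, the Chern number of $X_\Sigma$ given by a symmetric polynomial $P$ of degree $n$ equals
\[
\sum_\sigma\frac{P(w_{\sigma,1},\ldots,w_{\sigma,n})}{w_{\sigma,1}\cdots w_{\sigma,n}}.
\]
Here $\sigma$ runs over the maximal cones, and $(w_{\sigma,i})$ is the basis dual to the generators of $\sigma$. Only the terms from $A$ and $A'$ remain in the difference. Their total is a constant rational function on $\R^n$, so it is unchanged by a linear change of variables.
\end{proof}

\begin{lemma}\label{poly}
\textup{(a)} Let $\Sigma(b)$, $b\in\Z^N$, be complete regular fans with the same underlying complex, whose ray generators are polynomials in $b$. Then the Chern numbers of $X_{\Sigma(b)}$ are polynomials in $b$.

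\textup{(b)} The class $\tau(\Sigma,v)$, and hence also $\tau(Y,v)$, is additive in $v$.
\end{lemma}
\begin{proof}
It suffices to consider the values of monomials of top degree in the classes $D_i$. A monomial vanishes if its support is not a face, and it equals $1$ if its support is a facet. Otherwise, choose a facet $\sigma$ containing the support and a repeated factor $D_i$. Replace one copy of $D_i$ using
\begin{equation}\label{reduce}
D_i=-\sum_{j\notin\sigma}\langle w_{\sigma,i},u_j\rangle D_j.
\end{equation}
All the resulting monomials have larger support, so this process terminates.

In (a), the determinant of the generators of $\sigma$ is a polynomial with values $\pm1$, hence a constant. So the coefficients in \eqref{reduce} are polynomials in $b$, as required.

In (b), the rays $(1,0)$ and $(-1,v)$ of $\Sigma_v$ both give the class $z$ of a fibre, and $z^2=0$. A monomial divisible by $z$ is evaluated on the fibre $X_\Sigma$, so it does not depend on $v$. For the other monomials, use facets $\sigma$ containing $(1,0)$. Then $v$ enters \eqref{reduce} only through the term $-\langle w_{\sigma,i},(0,v)\rangle z$, where $w_{\sigma,i}$ does not depend on $v$. By descending induction on the size of the support, each monomial is an affine function of $v$. Since $\tau(\Sigma,0)=0$, the claim follows.
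\end{proof}

For a projective complete regular fan $\Sigma$ in $\R^{n-1}$, a cone $\kappa\in\Sigma$ of dimension at least $2$, and $v\in\Z^{n-1}$, define
\[
\theta(\Sigma,\kappa,v):=\tau(\Sigma^\kappa,v)-\tau(\Sigma,v)\in\sI_n.
\]
Note that $(\Sigma^\kappa)_v=(\Sigma_v)^\kappa$. By Lemma~\ref{local}, this class depends only on $v$ and on the maximal cones containing $\kappa$, up to a simultaneous lattice automorphism. Let $\sJ_n\subset\sI_n$ be the subgroup generated by all classes $\theta(\Sigma,\kappa,v)$, and let $\sJ=\bigoplus_{n\geq3}\sJ_n$.

\subsection{Milnor numbers}

For $1\leq c\leq n-1$, put
\[
B_c=1+(-1)^n(c-1)+(-1)^c\binom{n-1}{c-1}.
\]

\begin{lemma}\label{milnor}
For $2\leq c\leq n-1$, the group $\sJ_n$ contains a class with Milnor number $B_c$.
\end{lemma}
\begin{proof}
Put $k=n-c\geq1$. Rename the standard basis of $\Z^{n-1}$ as $f_1,\ldots,f_k,p_2,\ldots,p_c$, and set $p_1=f_1+\cdots+f_k$. Let $\Sigma$ be the stellar subdivision of $\Pi^{n-1}$ at $\langle f_1,\ldots,f_k\rangle$; for $k=1$, take $\Sigma=\Pi^{n-1}$. Let $\kappa=\langle p_1,\ldots,p_c\rangle$. The maximal cones containing $\kappa$ are generated by $\kappa$ and all but one of the $f_j$.

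Take $v=\lambda f_1$ with $\lambda\in\{0,1\}$. Let $Z\subset X_{\Sigma_v}$ be the $k$-dimensional submanifold defined by $\kappa$, and put $\xi=D_{p_1}|_Z$. On $Z$, the linear relations give $D_{p_2}=\cdots=D_{p_c}=0$. For $k\geq2$, they also give $D_{f_1}=-\xi-\lambda z$ and $D_{f_j}=-\xi$ for $j\geq2$. From $D_{f_1}\cdots D_{f_k}=0$ and $zD_{f_2}\cdots D_{f_k}[Z]=1$ we obtain
\[
\xi^k[Z]=(-1)^k\lambda.
\]
For $k=1$ we have $\xi=-\lambda z$, so the same formula holds.

Now blow up $Z$, and let $E$ be the exceptional divisor. The invariant divisor classes of the blow-up are $E$, the classes $D_{p_i}-E$ for $1\leq i\leq c$, and the pullbacks of the others. Put $\eta=E|_E$. The Milnor number changes by
\[
\Big(E^n+\sum_{i=1}^c\big((D_{p_i}-E)^n-D_{p_i}^n\big)\Big)
=\Big(\big(1+(-1)^n(c-1)\big)\eta^{n-1}+\sum_{l=1}^n(-1)^l\binom nl\xi^{n-l}\eta^{l-1}\Big)[E],
\]
where the left-hand side is evaluated on the blow-up. On the projectivized normal bundle $E$, we have $(\xi-\eta)\eta^{c-1}=0$ and $\xi^k(-\eta)^{c-1}[E]=\xi^k[Z]$. Thus $\xi^{n-l}\eta^{l-1}[E]$ equals $(-1)^{c-1}\xi^k[Z]$ for $l\geq c$. It vanishes for $l<c$, since $\dim Z=k$. Using $\sum_{l=c}^n(-1)^l\binom nl=(-1)^c\binom{n-1}{c-1}$, we find that the change is
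\[
(-1)^{c-1}B_c\,\xi^k[Z]=(-1)^{n-1}\lambda B_c.
\]
Subtracting the case $\lambda=0$ from the case $\lambda=1$ gives $s_n(\theta(\Sigma,\kappa,f_1))=\pm B_c$.
\end{proof}

\begin{lemma}\label{gcd}
The number $q=\gcd(B_2,\ldots,B_{n-1})$ divides $m_n$.
\end{lemma}
\begin{proof}
For $n=3$ we have $B_2=2=m_3$. Let $n\geq4$. Since $B_1=0$ and $B_{c+1}-B_c=(-1)^n-(-1)^c\binom nc$, we get
\[
\binom nc\equiv(-1)^{n-c}\pmod q,\qquad 1\leq c\leq n-2.
\]
Adding consecutive congruences shows that $q$ divides $\binom{n+1}j$ for $2\leq j\leq n-2$, and by symmetry for $j=n-1$. Comparing $c=2$ with $c=n-2$ gives $(-1)^n\equiv1$. Then $c=1$ gives $n+1\equiv0$, which covers $j=1$ and $j=n$.
\end{proof}

\subsection{The kernel of the $\chi_y$-genus}

\begin{proposition}\label{kernel}
We have $\sJ=\sI$. The classes of projective toric manifolds generate $\Omega^U_*$ additively.
\end{proposition}
\begin{proof}
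By Lemmas~\ref{milnor} and~\ref{gcd}, and since $m_n$ divides every Milnor number, there are $a_n\in\sJ_n$, $n\geq3$, with $s_n(a_n)=m_n$. Together with $a_1=[\C P^1]$ and $a_2=[\C P^2]$, they are polynomial generators of $\Omega^U_*$. Each $a_n$ is an integer combination of classes of projective toric manifolds, which proves the second claim. The identity
\[
\theta(\Sigma,\kappa,v)\cdot[X_{\Sigma'}]=\theta(\Sigma\times\Sigma',\kappa,(v,0))
\]
now shows that $\sJ$ is an ideal. Hence $\Omega^U_*=\Z[a_1,a_2]+\sJ$. As $\sJ\subset\sI$, the first claim follows from \eqref{split}.
\end{proof}

The generators of $\sJ_n$ involve arbitrary fans. To use many of them in one manifold, we have to move them inside patches.

\begin{lemma}\label{embed}
Let $A$ be a set of maximal cones of a projective complete regular fan $\Sigma$ in $\R^r$, $r\geq2$. Suppose that some linear function is positive on all generators $u_1,\ldots,u_s$ of these cones. Then, after a lattice automorphism, all $u_j$ lie in the interior of $O^r$, and $A$ is contained in a patch.
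\end{lemma}
\begin{proof}
Choose a primitive integer linear function $w_1$ that is positive on all $u_j$, and extend it to a basis $w_1,\ldots,w_r$ of the dual lattice. Adding a large multiple of $w_1$ to the other $w_i$ makes all of them positive on the $u_j$. In the coordinates $w_1,\ldots,w_r$, the $u_j$ lie in the interior of $O^r$.

Let $P$ be a polytope with inner normal fan $\Sigma$, and let $\langle w,u_j\rangle\geq-\alpha_j$ be its facet inequalities for $u_1,\ldots,u_s$. Take $M$ so large that $\langle w,e_i\rangle>-M$ on $P$ for all $i$, and consider the polyhedron
\[
R=\{w\mid\langle w,u_j\rangle\geq-\alpha_j\ \ (1\leq j\leq s),\quad\langle w,e_i\rangle\geq-M\ \ (1\leq i\leq r)\}.
\]
Its recession cone is dual to $O^r$, so its normal fan $Y_0$ has support $O^r$. The vertices of $P$ corresponding to $A$ are vertices of $R$ with the same normal cones, so $A\subset Y_0$. The only rays of $Y_0$ in $\partial O^r$ are spanned by the $e_i$, so $Y_0$ contains all proper faces of $O^r$.

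By~\cite[Theorem 11.1.9]{CLS}, every fan has a regular refinement that is obtained by stellar subdivisions and contains all regular cones of the original fan. Stellar subdivisions preserve projectivity. Such a refinement of $Y_0$ is the required patch.
\end{proof}

\begin{proposition}\label{patches}
The group $\sI_n$ is generated by the classes $\tau(Y,e_1)$, where $Y$ runs over the patches of rank $n-1$.
\end{proposition}
\begin{proof}
Put $r=n-1$, and let $\Lambda$ be the subgroup generated by these classes. Permutations of coordinates preserve $\Pi^r$ and take patches to patches. So, by Lemma~\ref{poly}(b), $\Lambda$ contains $\tau(Y,v)$ for all $Y$ and $v$. By Proposition~\ref{kernel}, it remains to show that every $\theta(\Sigma,\kappa,v)$ lies in $\Lambda$.

Let $c=\dim\kappa$, and choose coordinates $\Z^r=\Z^{r-c}\oplus\Z^c$ with $\kappa=\{0\}\times O^c$. The cones containing $\kappa$ project to a projective complete regular fan $\Gamma$ in $\R^{r-c}$, with ray generators $u_1,\ldots,u_s$. The vertices of the link of $\kappa$ are vectors $(u_j,b_j^0)$. For $b\in(\Z^c)^s$, put
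\[
\Sigma(b)=\Gamma\ltimes_b\Pi^c,\qquad\theta(b)=\theta(\Sigma(b),\kappa,v).
\]
The fans $\Sigma$ and $\Sigma(b^0)$ have the same maximal cones containing $\kappa$, so $\theta(\Sigma,\kappa,v)=\theta(b^0)$. By Lemma~\ref{poly}(a), $\theta(b)$ is a polynomial in $b$, say of degree less than $p$. Its $p$-th finite differences vanish, so for every $b'\in(\Z^c)^s$
\[
\theta(b^0)=\sum_{i=1}^p(-1)^{i-1}\binom pi\theta(b^0+ib').
\]
Taking all coordinates of $b'$ large, we see that it suffices to prove $\theta(b)\in\Lambda$ when all coordinates of $b$ are positive.

In this case, let $A$ be the set of maximal cones of $\Sigma(b)$ containing $\kappa$. The sum of the last $c$ coordinates is positive on all their generators. By Lemma~\ref{embed}, after a lattice automorphism, $A$ is contained in a patch $Y$ and $\kappa$ meets the interior of $O^r$. Let $v'$ be the image of $v$. The cones of $A$ cover a neighbourhood of the relative interior of $\kappa$, so they are all the maximal cones of $\widehat Y$ containing $\kappa$. Moreover, $Y^\kappa$ is again a patch. Therefore
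\[
\theta(b)=\theta(\widehat Y,\kappa,v')=\tau(Y^\kappa,v')-\tau(Y,v')\in\Lambda.\qedhere
\]
\end{proof}

\subsection{Unitary bordism classes over a fixed polytope}

\begin{definition}
A simplicial $(n-1)$-sphere $\sK$ is \emph{bordism universal} if every class $x\in\Omega^U_{2n}$ with $h(x)=h(\sK)$ contains a projective toric manifold $X_\Sigma$ with $\sK_\Sigma\cong\sK$.
\end{definition}

Such a sphere is dual to the boundary of a simple $n$-polytope, and the toric manifolds over this polytope fill a whole coset of $\sI_n$. The next lemma supplies the family mentioned in the introduction.

\begin{lemma}\label{family}
For every $q\geq1$, there are projective complete regular fans $\Sigma(a)$ in $\R^n$, $a\in\Z^q$, with a common underlying complex, and ordered faces $\kappa_1,\ldots,\kappa_q$ of this complex with $n-1$ vertices each, such that:
\begin{itemize}
\item the class $[X_{\Sigma(a)}]$ does not depend on $a$;
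\item no facet contains two of the $\kappa_i$;
\item if $p_1,\ldots,p_{n-1}$ generate $\kappa_i$, and $p',p''$ are the remaining generators of the two maximal cones containing $\kappa_i$, then $p'+p''=a_ip_1+p_2$.
\end{itemize}
\end{lemma}
\begin{proof}
Take an iterated equivariant blow-up of $\C P^1\times\C P^1$ with at least $q+1$ fixed points, and blow up $q+1$ of them. The resulting toric surface $S$ has disjoint invariant $(-1)$-curves $E_0,\ldots,E_q$. The pullbacks $F_1,F_2$ of the two rulings satisfy $F_1^2=F_2^2=0$, $F_1F_2=1$ and $F_jE_i=0$. Put $a_0=a_1+\cdots+a_q$, so that $\sum_{i=0}^qa_i^2$ is even, and define
\[
L=-\sum_{i=0}^qa_iE_i+F_1+\frac12\Big(\sum_{i=0}^qa_i^2\Big)F_2\in H^2(S;\Z).
\]
Then $L^2=0$ and $LE_i=a_i$. Let $\Gamma$ be the fan of $S$, and write $L=\sum_jl_jD_j$ with integers $l_j$. We set
\[
\Sigma(a)=(\Gamma\ltimes_l\Pi^1)\times\Pi^{n-3}.
\]

Let $W$ be the threefold defined by the first factor, and let $D_\pm$ correspond to its rays $(0,\pm1)$. We have $D_+D_-=0$ and $D_--D_+=L$. So the class $\zeta=D_++D_-$ satisfies $\zeta^2=L^2=0$. Furthermore, $c(W)=c(S)(1+\zeta)$ and $\zeta\alpha[W]=2\alpha[S]$ for $\alpha\in H^4(S)$. Hence $W$ has the Chern numbers of $S\times\C P^1$, which proves the first property.

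Fix $i\geq1$. Let $u_j$ be the ray generator of $E_i$, with neighbours $u_{j'}$ and $u_{j''}$. Then $u_{j'}+u_{j''}=u_j$ and $l_{j'}+l_{j''}-l_j=LE_i=a_i$. Let $\kappa_i$ be generated by $p_1=(0,1,0)$, $p_2=(u_j,l_j,0)$ and the generators of the cone $O^{n-3}$ of the last factor. The adjacent generators are $p'=(u_{j'},l_{j'},0)$ and $p''=(u_{j''},l_{j''},0)$, so the third property holds. The second one holds because the curves $E_i$ are disjoint.
\end{proof}

\begin{theorem}\label{universal}
For every $n\geq3$, there is a bordism universal $(n-1)$-sphere.
\end{theorem}
\begin{proof}
The group $\sI_n$ is finitely generated. By Proposition~\ref{patches}, there are patches $Y_1,\ldots,Y_q$ of rank $n-1$ such that the classes $\tau(Y_i,e_1)$ generate it. Take the fans $\Sigma(a)$ from Lemma~\ref{family}, and insert $Y_i$ in $\kappa_i$ for each $i$. These insertions affect disjoint sets of maximal cones. By Construction~\ref{insertion}, we obtain projective complete regular fans $\Sigma'(a)$ whose underlying complex $\sK$ does not depend on $a$.

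In the basis $p',p_1,\ldots,p_{n-1}$, we have $p'=(1,0)$ and $p''=(-1,v)$ with $v=a_ie_1+e_2$. So the two maximal cones containing $\kappa_i$ are the two maximal cones of $\Pi^{n-1}_v$ containing $\{0\}\times O^{n-1}$. By Lemmas~\ref{local} and~\ref{poly}(b), the $i$-th insertion changes the bordism class by
\[
[X_{(\widehat Y_i)_v}]-[X_{\Pi^{n-1}_v}]
=\big([X_{(\widehat Y_i)_0}]-[X_{\Pi^{n-1}_0}]\big)+\tau(Y_i,e_2)+a_i\,\tau(Y_i,e_1).
\]
Only the last term depends on $a$. Since $[X_{\Sigma(a)}]$ is constant, it follows that
\[
[X_{\Sigma'(a)}]=[X_{\Sigma'(0)}]+\sum_{i=1}^qa_i\,\tau(Y_i,e_1).
\]
As $a$ runs over $\Z^q$, these classes fill the coset $[X_{\Sigma'(0)}]+\sI_n=\{x\mid h(x)=h(\sK)\}$.
\end{proof}

Since $s_n(\sI_n)=m_n\Z$, every multiple of $m_n$ occurs as a Milnor number over this one polytope. In particular, we recover the toric polynomial generators of~\cite{W2,SU}.

\begin{lemma}\label{stable}
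Inserting a patch of rank $n$ in a facet of a bordism universal sphere gives a bordism universal sphere.
\end{lemma}
\begin{proof}
By Lemma~\ref{local}, the insertion adds the same class to $[X_\Sigma]$ for all fans $\Sigma$ with the given underlying complex. So it takes a full coset of $\sI_n$ to a full coset.
\end{proof}

\subsection{$g$-vectors}

We now construct patches that raise $g_k$ by a prescribed amount, leave the higher components unchanged, and raise the lower ones by amounts of the smallest possible order.

\begin{construction}\label{staircase}
Let $1\leq k\leq d$ and $N\geq1$. Starting with $O^n$, for $j=1,\ldots,k$ make the stellar subdivision of the maximal cone
\[
G_j=\langle o_1,\ldots,o_{j-1},e_j,\ldots,e_n\rangle,
\]
and call the new generator $o_j$. As $2k\leq n$, the pairs $\varepsilon_i=\{o_i,e_{k+i}\}$, $1\leq i\leq k$, are disjoint edges of the facet $\{o_1,\ldots,o_k,e_{k+1},\ldots,e_n\}$. Put
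\[
N_1=\cdots=N_{k-1}=N,\qquad N_k=N-1.
\]
For each $i$, subdivide $\varepsilon_i$ by $N_i$ successive stellar subdivisions of two-dimensional cones, with new generators $o_i+se_{k+i}$, $1\leq s\leq N_i$. Every subdivided cone meets the interior of $O^n$. So the result is a patch $Y_k(N)$ of rank $n$.
\end{construction}

\begin{lemma}\label{change}
Inserting $Y_k(N)$ in a facet of a simplicial $(n-1)$-sphere $\sK$ adds $N^k$ to $g_k$ and does not change $g_j$ for $j>k$. For $1\leq j<k$, it adds to $g_j$ a number between $0$ and $\binom kj(N+1)^j$, which does not depend on $\sK$.
\end{lemma}
\begin{proof}
Let $\sK_1$ be the sphere after the first $k$ subdivisions, and let $\sK_2$ be the final sphere. By \eqref{stellar},
\[
h(\sK_1)=h(\sK)+k(t+\cdots+t^{n-1}).
\]
For $I\subset[k]=\{1,\ldots,k\}$, put $\varepsilon_I=\bigcup_{i\in I}\varepsilon_i$ and $N_I=\prod_{i\in I}N_i$. The parts of a subdivided edge have the same link as the edge itself. So, by \eqref{stellar}, subdividing $\varepsilon_i$ adds $N_it\,h(\link\,\varepsilon_i)$ to the $h$-polynomial. For $i\notin I$, it also subdivides the edge $\varepsilon_i$ in the link of $\varepsilon_I$, which adds $N_it\,h(\link\,\varepsilon_{I\cup\{i\}})$ to $h(\link\,\varepsilon_I)$. Induction on the number of edges gives
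\[
h(\sK_2)=h(\sK_1)+\sum_{I\neq\varnothing}N_I\,t^{|I|}\,h(\link_{\sK_1}\varepsilon_I).
\]

Fix $I\neq\varnothing$, and put $l=\max I$ and $m=n-2|I|$. Right after $o_l$ is created, the link of $\varepsilon_I$ is the boundary of the $m$-simplex formed by the generators of $G_l$ outside $\varepsilon_I$. Each of $G_{l+1},\ldots,G_k$ contains $\varepsilon_I$, so each later step subdivides one facet of this link. Note that $m\geq2$ if $l<k$. Hence
\[
(1-t)\,h(\link_{\sK_1}\varepsilon_I)=1-t^{m+1}+(k-l)(t-t^m).
\]
We have $|I|+m+1>d$. If $l<k$, then $|I|\leq d-1$, so also $|I|+m>d$. With the convention $\max\varnothing=0$, we obtain
\[
(1-t)\big(h(\sK_2)-h(\sK)\big)\equiv\sum_{I\neq\varnothing}N_It^{|I|}+\sum_{I\subset[k]}(k-\max I)N_It^{|I|+1}\pmod{t^{d+1}}.
\]
There are exactly $k-\max I$ sets $J\subset[k]$ that become $I$ when their largest element is deleted. So, for $j\geq1$, the change in $g_j$ equals
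\[
\sum_{J\subset[k],\ |J|=j}N_{J\setminus\{\max J\}}\,(N_{\max J}+1).
\]
All the claims follow from this formula.
\end{proof}

\begin{lemma}\label{greedy}
Let $1\leq k\leq d$ and $\delta>0$. There is a constant $A$ with the following property. For every integer $R\geq0$, there is a finite sequence of patches of rank $n$ whose successive insertion adds $R$ to $g_k$, does not change $g_j$ for $j>k$, and for $1\leq j<k$ adds to $g_j$ a number between $0$ and $(1+\delta)\binom kjR^{j/k}+A$.
\end{lemma}
\begin{proof}
Write $R=M_1^k+\cdots+M_p^k$ by repeatedly subtracting the largest possible $k$-th power, and use the patches $Y_k(M_1),\ldots,Y_k(M_p)$. By Lemma~\ref{change}, it suffices to show, for $1\leq j<k$, that $S(R)=\sum_i(M_i+1)^j$ is at most $(1+\delta)R^{j/k}$ plus a constant.

The first remainder $R'=R-M_1^k$ is at most $k(R^{1/k}+1)^{k-1}=o(R)$. So there is $R_0\geq1$ such that
\[
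(R^{1/k}+1)^j+(1+\delta)(R')^{j/k}\leq(1+\delta)R^{j/k}\qquad\text{for }R\geq R_0.
\]
As $S(R)\leq(R^{1/k}+1)^j+S(R')$, induction on $R$ gives $S(R)\leq(1+\delta)R^{j/k}+\max_{R''<R_0}S(R'')$.
\end{proof}

\begin{proposition}\label{region}
For every $\epsilon>0$, there is a constant $C=C(n,\epsilon)$ with the following property. If integers $g_1,\ldots,g_d\geq C$ satisfy
\begin{equation}\label{margin}
g_j\geq(1+\epsilon)\sum_{k=j+1}^d\binom kjg_k^{j/k},\qquad1\leq j<d,
\end{equation}
then $(1,g_1,\ldots,g_d)$ is the $g$-vector of a bordism universal $(n-1)$-sphere.
\end{proposition}
\begin{proof}
Start with the sphere from Theorem~\ref{universal}. It is polytopal, so the components $g_j^0$ of its $g$-vector are nonnegative~\cite{Sta}. Put $\delta=\epsilon/2$, and let $A\geq0$ serve in Lemma~\ref{greedy} for all $k\leq d$.

For $j=d,d-1,\ldots,1$, let $R_j$ be $g_j$ minus the $j$-th component of the $g$-vector of the current sphere, and apply Lemma~\ref{greedy} with $k=j$ and $R=R_j$. We must check that $R_j\geq0$. Suppose that $0\leq R_k\leq g_k$ for all $k>j$. Then $R_j\leq g_j$ and
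\[
R_j\geq g_j-g_j^0-(1+\delta)\sum_{k>j}\binom kjg_k^{j/k}-dA\geq\frac{\delta}{1+\epsilon}\,g_j-g_j^0-dA.
\]
This is nonnegative if $C$ is large enough. Step $j$ gives the $j$-th component the required value and does not change the higher ones. By Lemma~\ref{stable}, the final sphere is bordism universal.
\end{proof}

\subsection{Unitary bordism classes of toric manifolds}

We are ready to prove the main result.

\begin{theorem}\label{main}
For every $n\geq3$, there is a constant $C_n$ such that the following holds for all $x\in\Omega^U_{2n}$, where $(g_0,\ldots,g_d)$ denotes the $g$-vector of $x$.
\begin{itemize}
\item[(a)] If $x$ contains a toric manifold, then $\Td(x)=1$, all $g_k$ are nonnegative, and
\[
g_1\geq g_2^{1/2}\geq g_3^{1/3}\geq\cdots\geq g_d^{1/d}.
\]
\item[(b)] If $\Td(x)=1$, all $g_k$ are nonnegative, and
\[
g_1\geq4\,g_2^{1/2}\geq4^2g_3^{1/3}\geq\cdots\geq4^{d-1}g_d^{1/d}\geq C_n,
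\]
then $x$ contains a projective toric manifold. The combinatorial type of its polytope can be chosen to depend only on $\chi_y(x)$.
\end{itemize}
\end{theorem}
\begin{proof}
(a) We use the $g$-theorem, proved in~\cite{Sta} for polytopes and in~\cite{Ad,PP,KX} for all simplicial spheres. It states that there is a set of monomials, closed under taking divisors, with exactly $g_k$ monomials of degree $k$ for $0\leq k\leq d$, and that $g_0=1$. Write a monomial of degree $k$ as the nondecreasing sequence of the indices of its variables. This gives sets $T_k\subset\Z^k$ with $|T_k|=g_k$, and deleting any coordinate maps $T_{k+1}$ into $T_k$. The Loomis--Whitney inequality~\cite{LW} bounds $|T_{k+1}|^k$ by the product of the sizes of these $k+1$ projections. Hence $g_{k+1}^k\leq g_k^{k+1}$.

(b) For $k>j$, we have $g_k^{j/k}\leq4^{-j(k-j)}g_j$. Therefore
\[
\sum_{k>j}\binom kjg_k^{j/k}\leq\big((1-4^{-j})^{-j-1}-1\big)g_j\leq\frac79\,g_j.
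\]
The last step is an equality for $j=1$. For $j\geq2$, it follows from $(1-4^{-j})^{j+1}\geq1-(j+1)4^{-j}\geq\frac{13}{16}$. So \eqref{margin} holds with $\epsilon=\frac27$. Also, $g_j\geq(4^{1-j}C_n)^j\geq C(n,\frac27)$ for all $j$, provided that $C_n$ is large. Proposition~\ref{region} gives a bordism universal sphere $\sK$ with $h(\sK)=h(x)$, which finishes the proof.
\end{proof}

\begin{example}
Let $n=4$ or $n=5$, and let $\epsilon>0$. By Proposition~\ref{region}, there is $C$ such that every class with
\[
\Td=1,\qquad g_1\geq0,\qquad C\leq g_2\leq(\tfrac14-\epsilon)g_1^2
\]
contains a projective toric manifold. On the other hand, the $g$-theorem requires $0\leq g_2\leq\frac12g_1(g_1+1)$.
\end{example}

\begin{remark}
The conditions of the $g$-theorem themselves are not sufficient, at either end of the range. The only toric manifold with $g_1=0$ is $\C P^n$, whereas $\sI_n\neq0$. Next, the generators of adjacent rays of a regular fan are nonzero and distinct modulo $2$, cf.~\cite{DJ}. So the graph of $\sK_\Sigma$, which has $g_1+n+1$ vertices and at least $g_2$ edges, is $(2^n-1)$-colourable. For $n\geq4$ this gives
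\[
g_2\leq\Big(1-\frac1{2^n-1}\Big)\frac{(g_1+n+1)^2}2,
\]
which for large $g_1$ is stronger than the bound in the $g$-theorem.
\end{remark}

\subsection{Inequalities and invariance}

\begin{corollary}\label{linear}
Let $n\geq3$.
\begin{itemize}
\item[(a)] A homomorphism from $\Omega^U_{2n}$ to an abelian group takes equal values on projective toric manifolds with combinatorially equivalent polytopes if and only if it factors through $\chi_y$.
\item[(b)] A real linear combination $f$ of Chern numbers is nonnegative on all projective toric manifolds of dimension $n$ if and only if $f=\sum_{k=0}^d\lambda_kg_k$ with all $\lambda_k\geq0$.
\end{itemize}
\end{corollary}
\begin{proof}
Part (a) is immediate from Theorem~\ref{universal}. In (b), the condition is sufficient by Theorem~\ref{main}(a). Conversely, a nonnegative $f$ is nonnegative on a whole coset of $\sI_n$, so it vanishes on $\sI_n$. Thus $f=\sum_k\lambda_kg_k$, and $\lambda_0=f[\C P^n]\geq0$. For $k\geq1$, insert $Y_k(N)$ in $\Pi^n$. By Lemma~\ref{change}, the value of $f$ on the resulting manifold is $\lambda_kN^k+O(N^{k-1})$. Hence $\lambda_k\geq0$.
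\end{proof}

For projective varieties in general, Kotschick~\cite{Ko} proved that the oriented diffeomorphism invariants among Chern numbers are the combinations of the Euler characteristic and the Pontryagin numbers. As in his work, we use orientation-reversing diffeomorphisms of the base of a bundle.

\begin{theorem}\label{diffeo}
Let $f$ be a rational linear combination of Chern numbers, considered on projective toric manifolds of dimension $n\geq3$.
\begin{itemize}
\item[(a)] $f$ is invariant under all diffeomorphisms if and only if it is a combination of the coefficients of $\chi_y$.
\item[(b)] $f$ is invariant under orientation-preserving diffeomorphisms if and only if it is a combination of the coefficients of $\chi_y$ and the Pontryagin numbers.
\end{itemize}
\end{theorem}
\begin{proof}
The conditions are sufficient, since the $\chi_y$-genus of a toric manifold is determined by its Betti numbers.

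Let $\Sigma$ be a projective complete regular fan in $\R^{m-1}$. The manifold $X_{\Sigma_v}$ is the associated bundle $S^3\times_{S^1}X_\Sigma$, where the circle acts on $X_\Sigma$ through the one-parameter subgroup defined by $v$. Complex conjugation of $S^3\subset\C^2$ induces an orientation-reversing diffeomorphism $X_{\Sigma_v}\to X_{\Sigma_{-v}}$. If $m$ is odd, composing it with the complex conjugation of $X_{\Sigma_{-v}}$ gives an orientation-preserving one. By Lemma~\ref{poly}(b),
\[
[X_{\Sigma_v}]-[X_{\Sigma_{-v}}]=2\tau(\Sigma,v),
\]
and by Proposition~\ref{kernel} the classes $\tau(\Sigma,v)$ generate $\sI_m$. Taking $m=n$ proves (a).

In (b), multiplying these pairs by projective toric manifolds shows that $f$ vanishes on $\sI_m\cdot\Omega^U_{2n-2m}$ for all odd $m$. Use the generators $a_i$ from the proof of Proposition~\ref{kernel}. In $\Omega^U_*\otimes\Q$, the kernel of $\chi_y$ is the ideal $(a_3,a_4,a_5,\ldots)$, and the common kernel of the Pontryagin numbers is $(a_1,a_3,a_5,\ldots)$. Their intersection is generated by the $a_m$ with odd $m\geq3$ and the $a_1a_m$ with even $m\geq4$. All these generators lie in groups $\sI_m$ with $m$ odd. So $f$ vanishes on the intersection of the two kernels, which proves (b).
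\end{proof}

\subsection{Pontryagin and Stiefel--Whitney numbers}

By~\cite{GL}, the oriented class of a canonical toric manifold is a multiple of $[\C P^n]$, and the unoriented class of its real locus is $0$ or $[\R P^n]$. For general toric manifolds there are no such restrictions. Part (b) below strengthens the corresponding theorem for small covers, see~\cite{BR}.

\begin{theorem}\label{oriented}
Let $n\geq3$.
\begin{itemize}
\item[(a)] A class in $\Omega^{SO}_{2n}$ contains a projective toric manifold if and only if it lies in the image of $\Omega^U_{2n}$. In particular, every closed oriented $2n$-manifold has the Pontryagin numbers of a projective toric manifold.
\item[(b)] Every class in $\Omega^O_n$ contains the real locus of a projective toric manifold.
\end{itemize}
\end{theorem}
\begin{proof}
We claim that for every $x\in\Omega^U_{2n}$ there is $x'\in\Omega^U_{2n-2}$ such that $x+[\C P^1]x'$ contains a projective toric manifold. By \eqref{split}, the polynomials $h([\C P^1]x')$ are all the integer polynomials with $h_k=h_{n-k}$ that vanish at $t=-1$.

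If $n$ is odd, we can therefore give $x+[\C P^1]x'$ any $g$-vector, and we take $(1,M,\ldots,M)$. If $n$ is even, we can give it any $g$-vector for which $\sum_k(-1)^kg_k$ equals the value of $h(x)$ at $t=-1$. Here $d\geq2$. We take $g_0=1$, $g_2=2M$ and $g_k=M$ for $k\geq3$, and solve for $g_1$. In both cases, $M/2\leq g_k\leq3M$ for all $k\geq1$ when $M$ is large. So Theorem~\ref{main}(b) applies for large $M$, and the claim follows.

The first statement in (a) holds because $\C P^1$ bounds as an oriented manifold. The second one follows, since $\Omega^U_*$ maps onto $\Omega^{SO}_*$ modulo torsion~\cite{St}.

For (b), recall that $\Omega^O_*$ is generated by real projective spaces and real Milnor hypersurfaces~\cite{St}. Their Stiefel--Whitney numbers are the reductions modulo $2$ of the Chern numbers of their complex counterparts. So the Stiefel--Whitney numbers of a given class in $\Omega^O_n$ are the reductions of the Chern numbers of some $x\in\Omega^U_{2n}$. All Chern numbers of $[\C P^1]x'$ are even. By the claim, we may therefore assume that $x=[X_\Sigma]$ with $\Sigma$ projective. Finally, the Stiefel--Whitney numbers of the real locus $X_\Sigma^\R$ are the reductions of the Chern numbers of $X_\Sigma$, see~\cite{DJ}. Hence $X_\Sigma^\R$ lies in the given class.
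\end{proof}

\end{document}
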